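\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}{Definition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{ques}[teor]{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}

\title{Complexes with coherent cohomology on a proper rigid analytic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\bf We compare the bounded derived category of coherent sheaves on a
smooth proper rigid analytic space $X$ with the category of bounded
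complexes with coherent cohomology. They are equivalent when
$\dim X\leq 2$. Over every complete discretely valued field, and in
every dimension at least three, we construct an $X$ with good
reduction for which the canonical functor is neither full nor
essentially surjective. In dimension three the two categories are not
even abstractly equivalent. It follows that the two derived categories
attached by Huybrechts, Macr\`i and Stellari to the general fibre of a
formal deformation can differ. The examples also show that the
resolution property fails for smooth proper rigid spaces, which is a
non-archimedean counterpart, valid in all characteristics, of a
theorem of Voisin.}
\end{abstract}

{\bf Mathematics Subject Classification:} 14F08, 14G22, 14B20, 14J60,
18G80.

\section{Introduction}

A space $X$ with a coherent structure sheaf has two bounded derived
categories of coherent sheaves. One is the derived category
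$\cD^b(\Coh X)$ of the abelian category $\Coh X$. The other is the
category $\cD^b_{coh}(X)$ of complexes of $\cO_X$-modules with bounded
coherent cohomology. The first depends only on $\Coh X$, whereas
derived functors and duality are naturally defined on the second. For
noetherian schemes the distinction is harmless, because the canonical
functor
$$\Psi_X:\cD^b(\Coh X)\longrightarrow\cD^b_{coh}(X)$$
is an equivalence (see \cite[Exp.~II]{SGA6}). The proof uses
quasi-coherent injective resolutions and does not apply in analytic or
formal geometry.

Two closely related problems have been studied outside the algebraic
setting. The first is whether $\Psi_X$ is an equivalence. Bondal and
Van den Bergh \cite{BV} proved that it is for smooth compact complex
surfaces. The non-archimedean version appeared in the work of
Huybrechts, Macr\`i and Stellari on the orientation of derived
equivalences of K3 surfaces \cite{HMS1}. In \cite{HMS} they attached
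two triangulated categories to the general fibre of a formal
deformation of a smooth projective variety. They identified the two
for surfaces with trivial canonical bundle, and the general case was
left open.

The second problem is whether $X$ has the \emph{resolution property},
that is, whether every coherent sheaf is a quotient of a vector
bundle. Schuster \cite{Sc} proved this for smooth compact complex
surfaces. Voisin \cite{Vo} showed that it fails for general complex
tori of dimension at least three, and Verbitsky \cite{Ve} went on to
study the coherent sheaves on these tori. Their arguments depend on
Hermite--Einstein metrics, which are not available over a
non-archimedean field.

The present paper solves both problems in the negative for smooth
proper rigid spaces, and determines the dimensions in which $\Psi_X$
is always an equivalence. We know of no earlier counterexample to
either statement among these spaces. Our main results are listed
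below. In all of them $K$ is an arbitrary complete discretely valued
field, for instance $\mathbb{Q}_p$, $\mathbb{F}_p((t))$ or
$\mathbb{C}((t))$.

\begin{enumerate}
\item (Theorem \ref{teor.surfaces}) If $X$ is a smooth proper rigid
space over $K$ of dimension at most two, then $\Psi_X$ is an
equivalence.

\item (Proposition \ref{prop.existence} and theorem
\ref{teor.structure}) There is a smooth proper rigid threefold $X$
over $K$, with good reduction, on which every reflexive coherent sheaf
is locally free and every morphism of vector bundles has constant
rank.

\item (Corollary \ref{cor.resolution}) On this threefold, the ideal
sheaf of a rational point is not a quotient of a vector bundle, and
vector bundles do not span $K_0(\Coh X)\otimes\mathbb{Q}$.

\item (Theorem \ref{teor.main} and corollary \ref{cor.dimensions}) For
this threefold, $\Psi_X$ is neither full nor essentially surjective,
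and there is no $K$-linear triangulated equivalence between its source
and target. The functor $\Psi$ is an equivalence for all smooth proper
rigid spaces of dimension $n$ over $K$ if, and only if, $n\leq 2$.

\item (Corollary \ref{cor.general fibre}) There is a one-parameter
formal deformation of a complex abelian threefold for which the two
derived categories of the general fibre are not equivalent.
\end{enumerate}

As in \cite{Vo}, the example is a sufficiently general torus. What
replaces the metric is the projectivity of its special fibre. We apply
Langton's elementary modifications \cite{Lt} with respect to a
polarization that exists only on that fibre. A Fourier--Mukai
transform gives the vanishing of Chern classes needed to apply the
theorems of Simpson \cite{Si} and Langer \cite{La2} there. A depth
argument then carries the conclusion to the generic fibre.

Section 2 fixes notation and states the results that we quote. Section
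3 treats extension classes of top degree and proves result 1. In
section 4 we construct the threefold and prove results 2 and 3.
Results 4 and 5 are deduced in section 5.

\section{Preliminaries and terminology}

Throughout, $R$ is a complete discrete valuation ring with uniformizer
$\pi$, residue field $k$ and fraction field $K$. Smooth rigid spaces
are assumed to be of pure dimension. We write $F^*$ for the dual of a
coherent sheaf $F$. The groups $\Ext^q_X$ are always computed in the
category of all $\cO_X$-modules, so they are morphism groups in
$\cD^b_{coh}(X)$.

Let $\fX$ be a smooth proper formal scheme over $R$, with special
fibre $A$ and rigid generic fibre $X$. We denote by $X_m$ the
reduction of $\fX$ modulo $\pi^{m+1}$. The local rings of $\fX$ are
noetherian and regular. For $\cE\in\Coh\fX$ we put
$\cE_0=\cE/\pi\cE$, and we denote its generic fibre by $\cE_K$. We
call $\cE$ \emph{flat} when it has no $\pi$-torsion. The functor
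$\cE\mapsto\cE_K$ is exact and commutes with the sheaves $\sExt^q$.
Every coherent sheaf on $X$ has a flat \emph{model}, that is, it is of
the form $\cE_K$ with $\cE$ flat (see \cite{BL}). Computing with a
finite affine cover, one gets
\begin{equation}\label{eq.ext}
\Ext^q_\fX(\cE,\cF)\otimes_RK\cong\Ext^q_X(\cE_K,\cF_K).
\end{equation}
If $\cE$ is flat, then $\mathbf{R}\Gamma(\fX,\cE)$ is a perfect
complex of $R$-modules whose two fibres compute the cohomology of
$\cE_K$ and of $\cE_0$. Therefore
\begin{equation}\label{eq.semicontinuity}
\chi(X,\cE_K)=\chi(A,\cE_0),\qquad
\dim_KH^q(X,\cE_K)\leq\dim_kH^q(A,\cE_0).
\end{equation}

Let now $X$ be any smooth proper rigid space of dimension $n$, with
canonical bundle $\omega$. Coherent sheaves on $X$ are perfect
complexes. The finiteness theorem of Kiehl \cite{Ki} and Serre duality
(\cite{vdP}, \cite{Be}) therefore give natural isomorphisms of finite
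dimensional vector spaces
\begin{equation}\label{eq.serre}
\Ext^q_X(F,G)^\vee\cong\Ext^{n-q}_X(G\otimes\omega^{-1},F),
\qquad F,G\in\cD^b_{coh}(X).
\end{equation}

\begin{defi}
Let $F$ and $G$ be coherent sheaves and let $q>0$. A class
$\alpha\in\Ext^q_X(F,G)$ is \emph{effaceable} when there is an
epimorphism $u:F'\longrightarrow F$ of coherent sheaves such that
$\alpha\circ u=0$.
\end{defi}

The morphisms $F\longrightarrow G[q]$ in $\cD^b(\Coh X)$ are the
Yoneda extensions in $\Coh X$. Their images under $\Psi_X$ are
effaceable, since one can take for $u$ the last arrow of the
extension. As $\Coh X$ is closed under extensions, the map from Yoneda
extensions to $\Ext^q_X(F,G)$ is bijective for $q\leq 1$ and injective
for $q=2$. If all classes of positive degree are effaceable, then
$\Psi_X$ is an equivalence. For these standard facts, in their dual
form, see \cite[3.1.16--3.1.17]{BBD}.

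We next recall what we need about abelian varieties. The dual of an
abelian scheme $B$ is denoted by $\hat B$. It exists also when $B$ is
not projective (see \cite[Chapter I]{FC}). A line bundle $L$ on $B$
defines a homomorphism $\varphi_L:B\longrightarrow\hat B$, compatibly
with base change. Over a field, $\varphi_L=0$ exactly when $L$ is
algebraically trivial.

Let $A$ be an abelian variety of dimension $g$ over $k$. By a theorem
of Grothendieck, its deformations as an abelian scheme over artinian
local $R$-algebras with residue field $k$ are pro-represented by
$R[[t_1,\dots,t_{g^2}]]$ (see \cite[Section 2]{Oo}). Let $\varphi$ be
a homomorphism $A\longrightarrow\hat A$ or $\hat A\longrightarrow A$.
By rigidity, $\varphi$ has at most one lift to each deformation. The
deformations to which it lifts are then pro-represented by a quotient
$R[[t_1,\dots,t_{g^2}]]/J_\varphi$.

Chern classes on $A$ are taken in the $\ell$-adic cohomology of
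$A_{\bar k}$. Let $\Phi$ be the Fourier--Mukai transform defined by
the Poincar\'e bundle. Then $\ch_i(\Phi(E))$ is, up to sign, the image
of $\ch_{g-i}(E)$ under the Poincar\'e duality isomorphism between
$H^{2g-2i}$ of $A$ and $H^{2i}$ of $\hat A$ (see \cite{Mu}).

Finally, fix an ample divisor $H$ on $A$. Degree, slope $\mu$ and
(semi)stability refer to $H$ and are meant in the sense of slopes.
Semistability is unaffected by extension of the ground field (see
\cite{Lt}, \cite{HL}). The following statement is the main result that
we quote.

\begin{teor}\label{teor.quoted}
Let $E$ be a semistable torsion-free sheaf on an abelian threefold
over an algebraically closed field, and suppose that $c_1(E)=0$. The
following assertions hold:
\begin{enumerate}
\item $\ch_2(E)\cdot H\leq 0$.
\item If $E$ is reflexive and $\ch_2(E)\cdot H=0$, then $E$ is an
iterated extension of stable vector bundles with numerically trivial
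Chern classes.
\end{enumerate}
\end{teor}

In characteristic zero, these are Bogomolov's inequality and
\cite[Theorem 2]{Si}. In positive characteristic, they are
\cite[Theorem 3.2]{La1} and \cite[Theorem 4.1]{La2}. The last two
results assume strong semistability, which on an abelian variety is
equivalent to semistability by \cite{MR}.

\section{Extension classes of top degree}

In this section $X$ is a smooth proper rigid space over $K$ of
dimension $n\geq 1$. No formal model is needed.

\begin{lemma}\label{lem.kill maps}
Let $F$ and $G$ be coherent sheaves on $X$. There is an epimorphism
$u:F'\longrightarrow F$ in $\Coh X$ such that
$\Hom_X(G,F')\longrightarrow\Hom_X(G,F)$ is the zero map.
\end{lemma}
\begin{proof}
By Krull's intersection theorem, a nonzero morphism
$G\longrightarrow F$ remains nonzero on some infinitesimal
neighbourhood of some point. Since $\Hom_X(G,F)$ is finite
dimensional, there is a finite closed subspace $Z$ such that
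$\Hom_X(G,F)\longrightarrow\Hom_X(G,F|_Z)$ is injective.

A nonzero morphism $G\longrightarrow\cO_X$ is surjective at some point
outside $Z$, because $X$ is reduced and has no isolated points. Using
finite dimensionality again, we find a finite set of points, disjoint
from $Z$, whose ideal sheaf $J$ satisfies $\Hom_X(G,J)=0$.

As $J|_Z\cong\cO_Z$, there is an epimorphism
$J^{\oplus r}\longrightarrow F|_Z$. Let $F'$ be the fibre product of
$F$ and $J^{\oplus r}$ over $F|_Z$. The projection
$u:F'\longrightarrow F$ is an epimorphism. If $f:G\longrightarrow F'$
is a morphism, its component in $J^{\oplus r}$ is zero. Then $u\circ
f$ vanishes on $Z$, and so $u\circ f=0$.
\end{proof}

\begin{prop}\label{prop.top degree}
If $F$ and $G$ are coherent, then every class in $\Ext^n_X(F,G)$ is
effaceable.
\end{prop}
\begin{proof}
Apply lemma \ref{lem.kill maps} to $F$ and $G\otimes\omega^{-1}$. By
(\ref{eq.serre}), the induced map
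$\Ext^n_X(F,G)\longrightarrow\Ext^n_X(F',G)$ is the transpose of a
zero map.
\end{proof}

The next theorem is the rigid analogue of the result of \cite{BV} on
complex surfaces, and it extends the surface case of \cite{HMS}.

\begin{teor}\label{teor.surfaces}
If $X$ is a smooth proper rigid space of dimension at most two, then
$\Psi_X$ is an equivalence.
\end{teor}
\begin{proof}
By (\ref{eq.serre}), there are no nonzero classes of degree greater
than $\dim X$ between coherent sheaves. Classes of degree one are
always effaceable. When $\dim X=2$, so are those of degree two, by
proposition \ref{prop.top degree}.
\end{proof}

On a threefold, therefore, only classes of degree two can fail to be
effaceable. To find such a class we need a space with very few
epimorphisms of coherent sheaves.

\section{Which sheaves live on a general formal abelian threefold?}

By a \emph{formal abelian threefold} over $R$ we mean a compatible
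system $\fX=(X_m)_{m\geq 0}$ of abelian schemes of relative dimension
three over the rings $R/\pi^{m+1}$. It is a smooth proper formal
scheme. We keep the notation $A=X_0$ for its special fibre and $X$ for
its generic fibre.

\begin{defi}
The formal abelian threefold $\fX$ is \emph{general} when no nonzero
homomorphism $A\longrightarrow\hat A$ or $\hat A\longrightarrow A$
lifts to all the levels $m$.
\end{defi}

\begin{prop}\label{prop.existence}
Let $C$ be any elliptic curve over $k$. There is a general formal
abelian threefold over $R$ with special fibre $A=C^3$.
\end{prop}
\begin{proof}
We claim that $J_\varphi\neq 0$ for each nonzero
$\varphi:A\longrightarrow\hat A$. Identify $\hat A$ with $A$ by the
product polarization, so that $\varphi$ is a $3\times 3$ matrix
$(\varphi_{ij})$ over $\mathrm{End}(C)$. Suppose that $J_\varphi=0$,
which means that $\varphi$ lifts to every deformation of $A$.

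Lift the five coefficients of a Weierstrass equation of $C$ to $R$.
Take three copies of this equation and add an independent variable to
each of the fifteen coefficients. We obtain elliptic curves
$C_1,C_2,C_3$ over $R[[u_1,\dots,u_{15}]]$ which deform $C$ and have
algebraically independent $j$-invariants. Their generic fibres are
then pairwise non-isogenous. The lift of $\varphi$ to $C_1\times
C_2\times C_3$ gives formal homomorphisms $C_j\longrightarrow C_i$
lifting the $\varphi_{ij}$. These are algebraic by Grothendieck's
existence theorem, so they vanish for $i\neq j$. Thus $\varphi$ is
diagonal.

The group $GL_3(\mathbb{Z})$ acts on $A$, and hence on its
deformations by changing the identification of the special fibre. It
follows that $g^t\varphi g$ also lifts to every deformation, for each
$g\in GL_3(\mathbb{Z})$, and is therefore diagonal. For the elementary
matrix $g=1+e_{ij}$, with $i\neq j$, its $(i,j)$ entry is
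$\varphi_{ii}$. Hence $\varphi=0$, which proves the claim. The same
argument applies to homomorphisms $\hat A\longrightarrow A$.

A nonzero element of $R[[t_1,\dots,t_9]]$ has a closed and nowhere
dense zero set in the complete metric space $(\pi R)^9$. There are
only countably many homomorphisms $\varphi$. By Baire's theorem, some
point of $(\pi R)^9$ lies outside the zero set of $J_\varphi$ for all
$\varphi\neq 0$. The deformation of $A$ defined by this point is
general.
\end{proof}

For the rest of the section, $\fX$ is a general formal abelian
threefold and $H$ is an ample divisor on $A$.

\begin{lemma}\label{lem.chern}
Let $\cE$ be a flat coherent sheaf on $\fX$. The following assertions
hold:
\begin{enumerate}
\item $c_1(\cE_0)=0$ and $\ch_2(\cE_0)=0$.
\item If $\cE$ has rank zero, then $\cE_K$ has finite support.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The sheaf $\cE$ is a perfect complex because $\fX$ is regular. By
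flatness, its restriction $\cE_m$ to $X_m$ is also its derived
restriction, and so it is perfect. The line bundle $\det\cE_m$ lifts
$\det\cE_0$. Hence $\varphi_{\det\cE_0}$ lifts to every level, and it
must be zero. This gives $c_1(\cE_0)=0$.

The Fourier--Mukai transform of $\cE_m$ is a perfect complex on $\hat
X_m$, since the projection $X_m\times\hat X_m\longrightarrow\hat X_m$
is smooth and proper. By base change, its derived restriction to $\hat
A$ is $\Phi(\cE_0)$. Applying the previous argument to its
determinant, we get $c_1(\Phi(\cE_0))=0$. As $A$ has dimension three,
this says that $\ch_2(\cE_0)=0$.

2) The local ring of $\fX$ at the generic point of $A$ is a discrete
valuation ring with uniformizer $\pi$. The stalk of $\cE$ there is
free, so $\cE_0$ has rank zero too. If its support had dimension two,
we would have $c_1(\cE_0)\cdot H^2>0$. If it had dimension one, we
would have $\ch_2(\cE_0)\cdot H>0$. So $\cE_0$ has finite length. Then
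$\cE$ is finite over $R$, and the assertion follows.
\end{proof}

The proof of the next lemma is Langton's argument (\cite{Lt}, see also
\cite[Section 2.B]{HL}). We give it in full because $H$ does not
extend to $\fX$. Lemma \ref{lem.chern} takes the place of the usual
semistability hypothesis on the generic fibre.

\begin{lemma}\label{lem.langton}
Let $\cE$ be a nonzero reflexive coherent sheaf on $\fX$. There is a
reflexive subsheaf $\cE'\subseteq\cE$ such that $\cE'_K=\cE_K$ and
$\cE'_0$ is torsion-free and semistable.
\end{lemma}
\begin{proof}
A finitely generated module over a regular ring is reflexive exactly
when its depth at each prime $\mathfrak{p}$ is at least
$\min(2,\mathrm{ht}\,\mathfrak{p})$. Consequently, a reflexive sheaf
on $\fX$ is flat and has torsion-free reduction. Also, the kernel of
an epimorphism from a reflexive sheaf onto a torsion-free sheaf on $A$
is reflexive.

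Suppose that the assertion is false. Starting with $\cE^0=\cE$, we
define reflexive sheaves $\cE^i$ as follows. The reduction $\cE^i_0$
has degree zero by lemma \ref{lem.chern}, and it is not semistable.
Let $B_i$ be its maximal destabilizing subsheaf. Then $\mu(B_i)>0$,
and $Q_i=\cE^i_0/B_i$ is torsion-free of negative degree. We let
$\cE^{i+1}$ be the kernel of $\cE^i\longrightarrow Q_i$. It contains
$\pi\cE^i$, and there is an exact sequence
$$0\longrightarrow Q_i\stackrel{\pi}{\longrightarrow}\cE^{i+1}_0
\longrightarrow B_i\longrightarrow 0.$$
Nonzero subsheaves of $Q_i$ have slope less than $\mu(B_i)$, and those
of $B_i$ have slope at most $\mu(B_i)$. Hence
$\mu(B_{i+1})\leq\mu(B_i)$, with strict inequality if $B_{i+1}\cap
Q_i\neq 0$. These slopes are positive and have bounded denominators,
so they are eventually constant.

From that point on, multiplication by $\pi$ induces monomorphisms
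$Q_i\longrightarrow Q_{i+1}$. The ranks of the $Q_i$ then become
constant, and so do their degrees $-\mu(B_i)\,\mathrm{rk}(B_i)$. The
monomorphisms are then isomorphisms in codimension one. Thus the $Q_i$
form an ascending chain inside a common reflexive hull, and this chain
is stationary. After renumbering, we may assume that all the maps
$$\pi:\cE^i/\cE^{i+1}\longrightarrow\cE^{i+1}/\cE^{i+2}\qquad(i\geq
0)$$
are isomorphisms.

Put $\mathcal{Q}_m=\cE^0/\cE^{m+1}$, a coherent sheaf on $X_m$. These
isomorphisms show that
$\pi^i\mathcal{Q}_m=\cE^i/\cE^{m+1}$ for $0\leq i\leq m+1$. They also
show that $\mathcal{Q}_m$ is flat over $R/\pi^{m+1}$, and that
$\mathcal{Q}_{m+1}$ restricts to $\mathcal{Q}_m$. The limit of the
$\mathcal{Q}_m$ is therefore a flat coherent sheaf on $\fX$ with
reduction $Q_0$. Since $Q_0$ has negative degree, this contradicts
lemma \ref{lem.chern}.
\end{proof}

We also need a local statement, of the kind used in Grothendieck's
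local Lefschetz theory \cite{SGA2}.

\begin{lemma}\label{lem.depth}
Let $(S,\fm)$ be a regular local ring of dimension four, let
$\pi\in\fm\setminus\fm^2$, and let $M$ be a finitely generated
reflexive $S$-module. If there is an exact sequence
$$0\longrightarrow M/\pi M\longrightarrow(S/\pi S)^r\longrightarrow
T\longrightarrow 0$$
with $T$ of finite length, then $T=0$ and $M$ is free.
\end{lemma}
\begin{proof}
For a prime $\mathfrak{p}\neq\fm$, the module $M_\mathfrak{p}$ is
reflexive over a regular local ring of dimension at most three, so its
projective dimension is at most one. Hence $\Ext^2_S(M,S)$ has finite
length. By local duality, so does $H^2_\fm(M)$.

The ring $S/\pi S$ has depth three. The given sequence therefore
yields $H^1_\fm(M/\pi M)\cong T$ and $H^2_\fm(M/\pi M)=0$. Since $M$
is reflexive, we also have $H^1_\fm(M)=0$. We get an exact sequence
$$0\longrightarrow T\longrightarrow H^2_\fm(M)
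\stackrel{\pi}{\longrightarrow}H^2_\fm(M)\longrightarrow 0.$$
Comparing lengths gives $T=0$. Then $M/\pi M$ is free and $\pi$ is
regular on $M$, so $M$ is free.
\end{proof}

We can now describe the coherent sheaves on the generic fibre.

\begin{teor}\label{teor.structure}
Let $X$ be the generic fibre of a general formal abelian threefold.
The following assertions hold:
\begin{enumerate}
\item For each coherent sheaf $F$ on $X$, the sheaf $F^{**}$ is
locally free, and the canonical morphism $F\longrightarrow F^{**}$ has
kernel and cokernel of finite support.
\item Each nonzero morphism $V\longrightarrow\cO_X$, where $V$ is a
vector bundle, is an epimorphism. More generally, each morphism of
vector bundles has constant rank.
\item $\chi(X,V)=0$, for each vector bundle $V$.
\end{enumerate}
\end{teor}
\begin{proof}
1) Let $\cF$ be a model of $F$. The kernel and cokernel of
$\cF\longrightarrow\cF^{**}$ have rank zero. Dividing them by their
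$\pi$-torsion does not change their generic fibres, which then have
finite support by lemma \ref{lem.chern}.

We may assume that $F^{**}\neq 0$. By lemma \ref{lem.langton}, it has
a reflexive model $\cE$ such that $E=\cE_0$ is torsion-free and
semistable. Then $E^{**}$ is semistable, and $T=E^{**}/E$ has support
of dimension at most one. Lemma \ref{lem.chern} gives $c_1(E^{**})=0$
and
$$\ch_2(E^{**})\cdot H=\ch_2(T)\cdot H\geq 0,$$
with equality only if $T$ has finite length. By theorem
\ref{teor.quoted}, applied over $\bar k$, equality holds and $E^{**}$
is locally free. Lemma \ref{lem.depth}, applied at each closed point
of $\fX$, now shows that $E=E^{**}$ and that $\cE$ is locally free.
Hence $F^{**}=\cE_K$ is locally free.

\vspace*{0.3cm}

This argument shows that each vector bundle $V$ on $X$ has a locally
free model $\mathcal{V}$ whose reduction is, over $\bar k$, an
iterated extension of stable bundles with numerically trivial Chern
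classes. We use such a model for the remaining assertions.

\vspace*{0.3cm}

2) Let $u:V\longrightarrow\cO_X$ be nonzero. The $R$-module
$\Hom_\fX(\mathcal{V},\cO_\fX)$ is finitely generated and
torsion-free. After multiplying $u$ by an integral power of $\pi$, we
may assume that it comes from a morphism
$\mathcal{V}\longrightarrow\cO_\fX$ with nonzero reduction $u_0$.

Over $\bar k$, consider the first term of the filtration of
$\mathcal{V}_0$ on which $u_0$ does not vanish. It gives a nonzero
morphism $W\longrightarrow\cO$, with image contained in that of $u_0$,
where $W$ is a stable bundle of degree zero. The image has rank one
and degree at most zero, so stability forces $W$ to be a line bundle.
A nonzero morphism between line bundles of degree zero is an
isomorphism. Thus $u_0$ is surjective, and $u$ is surjective by
Nakayama's lemma.

For a morphism $f:V\longrightarrow V'$ of vector bundles, let $r$ be
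the largest integer with $\bigwedge^rf\neq 0$. The induced morphism
$\bigwedge^rV\otimes(\bigwedge^rV')^*\longrightarrow\cO_X$ is nonzero,
hence surjective. So $f$ has rank $r$ at every point.

3) By (\ref{eq.semicontinuity}) and the Riemann--Roch theorem on $A$,
we have $\chi(X,V)=\deg\ch_3(\mathcal{V}_0)=0$.
\end{proof}

Note that $X$ has infinitely many $K$-rational points, since those
reducing to the origin of $A$ are parametrized by $(\pi R)^3$. The
following is the counterpart of Voisin's theorem \cite{Vo}.

\begin{cor}\label{cor.resolution}
Let $X$ be as in theorem \ref{teor.structure}, and let $x\in X(K)$.
The ideal sheaf of $x$ is not a quotient of a vector bundle. Moreover,
no nonzero multiple of the class of the skyscraper sheaf $\cO_x$ lies
in the subgroup of $K_0(\Coh X)$ generated by vector bundles.
\end{cor}
\begin{proof}
The first statement follows from assertion 2 of the theorem. The
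second follows from assertion 3, since $\chi(X,\cO_x)=1$.
\end{proof}

\section{The comparison functor revisited}

In this section $\fX$ is a general formal abelian threefold and $X$ is
its generic fibre. We fix a reduced subspace $Z\subset X$ consisting
of two $K$-rational points, and denote its ideal sheaf by $I$. The
local rings of $X$ are regular of dimension three. Therefore
$\sExt^q(T,\cO_X)=0$ for $q\neq 3$, whenever $T$ is a coherent sheaf
with finite support.

\begin{lemma}\label{lem.injective}
For each epimorphism $u:F\longrightarrow I$ in $\Coh X$, the induced
morphism $\sExt^2(I,\cO_X)\longrightarrow\sExt^2(F,\cO_X)$ is a
monomorphism.
\end{lemma}
\begin{proof}
Put $V=F^{**}$, and let $T$, $\bar F$ and $N$ be the kernel, image and
cokernel of $F\longrightarrow V$. By theorem \ref{teor.structure}, the
sheaf $V$ is locally free, while $T$ and $N$ have finite support.
Since $I^{**}=\cO_X$, the morphism $u^{**}$ gives a commutative
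diagram with exact rows
$$\begin{array}{ccccccccc}
0&\longrightarrow&\bar F&\longrightarrow&V&\longrightarrow&N&\longrightarrow&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\longrightarrow&I&\longrightarrow&\cO_X&\longrightarrow&\cO_Z&\longrightarrow&0.
\end{array}$$
The central vertical arrow is nonzero, hence it is an epimorphism by
theorem \ref{teor.structure}. Then $N\longrightarrow\cO_Z$ is an
epimorphism whose kernel has finite support. It follows that
$\sExt^3(\cO_Z,\cO_X)\longrightarrow\sExt^3(N,\cO_X)$ is a
monomorphism. Because $V$ and $\cO_X$ are locally free, the connecting
morphisms identify it with
$$\sExt^2(I,\cO_X)\longrightarrow\sExt^2(\bar F,\cO_X).$$
Finally, $\sExt^2(\bar F,\cO_X)\longrightarrow\sExt^2(F,\cO_X)$ is a
monomorphism since $\sExt^1(T,\cO_X)=0$.
\end{proof}

We come to the main result of the paper.

\begin{teor}\label{teor.main}
Let $X$ be the generic fibre of a general formal abelian threefold.
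The following assertions hold:
\begin{enumerate}
\item There is a class $\alpha\in\Ext^2_X(I,\cO_X)$ which is not
effaceable.
\item The functor $\Psi_X$ is neither full nor essentially surjective.
\item There is no $K$-linear triangulated equivalence between
$\cD^b(\Coh X)$ and $\cD^b_{coh}(X)$.
\end{enumerate}
\end{teor}
\begin{proof}
1) Consider the exact sequence
$$\Ext^2_X(I,\cO_X)\stackrel{\delta}{\longrightarrow}
\Ext^3_X(\cO_Z,\cO_X)\longrightarrow H^3(X,\cO_X).$$
Its central term is
$$H^0(X,\sExt^3(\cO_Z,\cO_X))\cong H^0(X,\sExt^2(I,\cO_X)),$$
which has dimension two. Under this identification, $\delta$ is the
canonical map from global to local extensions. By
(\ref{eq.semicontinuity}), the last term has dimension at most
$\dim_kH^3(A,\cO_A)=1$. So there is an $\alpha$ with
$\delta(\alpha)\neq 0$. If $u:F\longrightarrow I$ is an epimorphism of
coherent sheaves, then $\alpha\circ u$ defines a nonzero section of
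$\sExt^2(F,\cO_X)$, by lemma \ref{lem.injective}. In particular
$\alpha\circ u\neq 0$.

2) Since $\alpha$ is not effaceable, it does not come from a Yoneda
extension. Thus $\Psi_X$ is not full. Complete $\alpha$ to a triangle
$$\cO_X[1]\longrightarrow M\longrightarrow
I\stackrel{\alpha}{\longrightarrow}\cO_X[2].$$
This is the truncation triangle of $M$. Suppose that
$M\cong\Psi_X(M')$. The functor $\Psi_X$ commutes with truncations and
is the identity on $\Coh X$. Then $\alpha$ is the image of the
connecting morphism of the truncation triangle of $M'$, up to
isomorphisms of coherent sheaves. This is a contradiction.

3) The canonical bundle of $X$ is trivial. By (\ref{eq.serre}), all
objects $M,M'$ of $\cD^b_{coh}(X)$ satisfy
$$\dim_K\Hom(M,M'[2])=\dim_K\Hom(M',M[1])<\infty .$$
This property is preserved by $K$-linear triangulated equivalences. We
check that it fails in $\cD^b(\Coh X)$ for $M=I$ and $M'=\cO_X$. The
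space $\Hom(\cO_X,I[1])$ is the same in both categories. On the other
hand, the space $\Hom(I,\cO_X[2])$ of $\cD^b(\Coh X)$ embeds in
$\Ext^2_X(I,\cO_X)$ and misses $\alpha$. So its dimension is strictly
smaller.
\end{proof}

\begin{cor}\label{cor.dimensions}
Let $K$ be a complete discretely valued field and let $n\geq 0$. The
following assertions are equivalent:
\begin{enumerate}
\item $\Psi_Y$ is an equivalence, for every smooth proper rigid space
$Y$ of dimension $n$ over $K$.
\item $\Psi_Y$ is full or essentially surjective, for every such $Y$
having a smooth formal model with projective special fibre.
\item $n\leq 2$.
\end{enumerate}
\end{cor}
\begin{proof}
$1)\Longrightarrow 2)$ is clear, and $3)\Longrightarrow 1)$ is theorem
\ref{teor.surfaces}.

$2)\Longrightarrow 3)$ Suppose that $n\geq 3$. Take $X$ and $\alpha$
as in theorem \ref{teor.main}, which is possible by proposition
\ref{prop.existence}. Let $p:Y=X\times\mathbb{P}^{n-3}\longrightarrow
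X$ be the projection. By the proof of assertion 2 of that theorem, it
is enough to show that $p^*\alpha$ is not effaceable.

Suppose that an epimorphism $u:F\longrightarrow p^*I$ kills
$p^*\alpha$. By relative Serre vanishing over a finite affinoid cover
of $X$, we have $R^1p_*((\ker u)(m))=0$ for some $m\geq 0$. Put
$W=H^0(\mathbb{P}^{n-3},\cO(m))$. Then $u$ induces an epimorphism of
coherent sheaves $v:p_*(F(m))\longrightarrow I\otimes_KW$. It factors
through $\mathbf{R}p_*(F(m))$, so the projection formula gives
$(\alpha\otimes 1_W)\circ v=0$. Composing with a nonzero linear form
on $W$, we get an epimorphism onto $I$ which kills $\alpha$. This is a
contradiction.
\end{proof}

Let us return to the setting of \cite{HMS}, where $R=\mathbb{C}[[t]]$
and $\fX$ is a smooth proper formal deformation of a projective
variety. The two derived categories of the general fibre are the
Verdier quotients of $\cD^b(\Coh\fX)$ and of $\cD^b_{coh}(\fX)$ by the
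complexes whose cohomology is killed by a power of $t$. It is shown
there that the first quotient is the bounded derived category of the
abelian category of coherent sheaves modulo $t$-power torsion, which
is $\Coh X$. It is also shown that the morphism spaces of the second
quotient are those of $\cD^b_{coh}(\fX)$ tensored with $K$.

\begin{cor}\label{cor.general fibre}
Let $\fX$ be a general formal abelian threefold over
$\mathbb{C}[[t]]$. The two derived categories of its general fibre are
not equivalent as $K$-linear triangulated categories.
\end{cor}
\begin{proof}
By (\ref{eq.ext}) and d\'evissage, the second category is a full
triangulated subcategory of $\cD^b_{coh}(X)$. So it satisfies the
equality of dimensions used in the proof of theorem
\ref{teor.main}(3). The first category is $\cD^b(\Coh X)$, which does
not.
\end{proof}

The valuation has to be discrete for our proof of lemma
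\ref{lem.langton}, and we have not treated other valued fields. This
leaves the following question.

\begin{ques}
Let $X$ be the generic fibre of a general formal abelian threefold
over $\mathbb{Z}_p$, and suppose that all geometric endomorphisms of
its special fibre are defined over $\mathbb{F}_p$. Do theorems
\ref{teor.structure} and \ref{teor.main} hold for the base change of
$X$ to $\mathbb{C}_p$?
\end{ques}

\end{document}
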